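\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\SGM}{\mathrm{SGM}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Strongly guessing models and the continuum]{Indestructible Strongly Guessing Models, Martin's Axiom and the Continuum}
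\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mohammadpour and Veli\v{c}kovi\'c obtained the principle $\SGM^+(\omega_3,\omega_1)$ from two supercompact cardinals, in a model where $2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}=\aleph_3$. From the same hypothesis we show that the principle is consistent with every value of the continuum which is at least $\aleph_3$ and has uncountable cofinality. If this cofinality exceeds $\omega_1$, then $\MA_{\omega_1}$ can hold as well. These restrictions are necessary, and we determine all the possible values of $(2^{\aleph_0},2^{\aleph_1},2^{\aleph_2})$. In particular, the indestructible guessing model property is compatible with a continuum of cofinality $\omega_1$, which answers a question of Lambie-Hanson and Stejskalov\'a.
\end{abstract}

\maketitle

\section{Introduction}

Viale and Wei\ss\ \cite{VW} showed that a good part of the combinatorial strength of the Proper Forcing Axiom is carried by the principle $\GM(\omega_2,\omega_1)$, which asserts that there are stationarily many $\omega_1$-guessing models of size $\omega_1$. Cox and Krueger \cite{CK1} proved that this principle puts no bound on the continuum. In \cite{CK2} they introduced its indestructible version $\SGM(\omega_2,\omega_1)$, also called IGMP, and showed that it is compatible with any possible value of the continuum of cofinality at least $\omega_2$. Lambie-Hanson and Stejskalov\'a \cite{LS1} asked about cofinality $\omega_1$. Building on work of Laver \cite{Laver}, they reached that cofinality for an indestructible failure of the weak Kurepa Hypothesis.

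Mohammadpour and Veli\v{c}kovi\'c carried these principles to two consecutive cardinals. Their principle $\GM^+(\omega_3,\omega_1)$ from \cite{MV1} implies the tree property at $\omega_2$ and $\omega_3$. It also implies the conclusion of Mitchell's theorem \cite{Mi2}, that no stationary set of ordinals of cofinality $\omega_1$ lies in $I[\omega_2]$. In \cite{MV2} they proved the consistency of the indestructible version $\SGM^+(\omega_3,\omega_1)$ by weaving specializing posets into the side conditions of \cite{MV1}. That construction gives $2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}=\aleph_3$.

We strengthen their theorem in two ways. We obtain every pattern of $2^{\aleph_0}$, $2^{\aleph_1}$ and $2^{\aleph_2}$ that the principle allows, and we obtain $\MA_{\omega_1}$ whenever the cofinality of the continuum allows it. We leave the forcing of \cite{MV1} unchanged and follow it by a c.c.c.\ forcing, so what we need is a preservation theorem.

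Cohen reals always preserve $\GM(\omega_2,\omega_1)$, by Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS}. Over Mitchell's model for the tree property so does every c.c.c.\ poset of size $\omega_1$, by an argument of Unger \cite{Un1}; see \cite{LS2}. In general, however, a Suslin tree can destroy it \cite{LS2}. We therefore have to use how the guessing models of \cite{MV1} arise: each of them collapses to a rank initial segment of an inner model over which the universe is a strongly proper extension. We show that, after a suitable c.c.c.\ forcing, the approximations to a set are trapped in a family which belongs to the model and has no uncountable antichain. Elementarity then leaves no room for the set to be unguessed. A metric form of this argument deals with random reals.

Section 2 collects background. In Section 3 we work out the effect of the principle on cardinal arithmetic and state the main theorem. Section 4 records what we use from \cite{MV1}. The preservation results are in Section 5, and the main theorem is proved in Section 6. We do not obtain full Martin's Axiom, or the analogous principles at $\omega_4$ and beyond; see Remark \ref{open}.

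\section{Preliminaries}

We write $\overline M$ for the transitive collapse of $M$. Whenever we consider $M\prec V_\gamma$, we assume that $\gamma$ has uncountable cofinality and that $V_\gamma$ satisfies a sufficiently large finite fragment of ZFC.

\subsection*{Guessing models}
Let $M$ be an elementary submodel of some $V_\gamma$ or $H_\chi$, with $\omega_1\subseteq M$. We call $M$ \emph{$\omega_1$-guessing} if the following holds: whenever $x\subseteq y\in M$ and $x\cap a\in M$ for all countable $a\in M$, there is $x^*\in M$ with $x^*\cap M=x\cap M$.

We use the equivalent form from \cite{CK1}. Let $X\in\overline M$ be an ordinal. Say that $f:X\to2$ is \emph{approximated in} $\overline M$ if $f\rest x\in\overline M$ for all countable $x\in\overline M$. Then $M$ is $\omega_1$-guessing if and only if every such $f$ belongs to $\overline M$. If $M\prec V_\gamma$ is $\omega_1$-guessing and $H_\chi\in M$, then $M\cap H_\chi$ is $\omega_1$-guessing too.

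An $\omega_1$-guessing model of size $\omega_1$ is \emph{indestructible} if it is still $\omega_1$-guessing in every outer model with the same $\omega_1$.

\subsection*{Special trees}
A tree is \emph{special} if it is a countable union of antichains. Let $(\mathrm S)$ be the statement that every tree of height and size $\omega_1$ without uncountable branches is special. By \cite{BMR}, $\MA_{\omega_1}$ implies $(\mathrm S)$. The next fact combines \cite[Theorem 7.5]{Bau}, \cite[Proposition 4.4]{CK2} and \cite{Kr}; see also \cite[\S2]{MV2}.

\begin{proposition}\label{sealing}
Assume $(\mathrm S)$. Then every $\omega_1$-guessing $M\prec H_\chi$ of size $\omega_1$ with $\omega_1\subseteq M$ is indestructible.
\end{proposition}

\subsection*{Strong properness}
The following notion is due to Mitchell \cite{Mi1}. A condition $p$ in a poset $\SSS$ is \emph{strongly $D$-generic} if for every $q\le p$ there is $r\in\SSS\cap D$ all of whose extensions in $\SSS\cap D$ are compatible with $q$. The poset is \emph{strongly proper for} a family $\mathcal S$ if, for all $D\in\mathcal S$, every member of $\SSS\cap D$ has a strongly $D$-generic extension.

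\begin{definition}
$W$ is a \emph{strongly proper extension} of $W_0$ if $W=W_0[g]$, where $g$ is generic for a poset $\SSS$ which, in $W_0$, is strongly proper for a stationary subset of $\mathcal P_{\omega_1}(Y)$, for some $Y\supseteq\SSS$.
\end{definition}

\subsection*{Measure algebras}
Let $\B_\nu$ be the measure algebra of $2^\nu$ with the product measure $\mu$. We identify its generic filter with a point $\rho\in2^\nu$. We allow $\nu=0$, which gives the trivial forcing.

The square of $\B_\nu$ is c.c.c. Hence, by \cite{Un2}, $\B_\nu$ has the $\omega_1$-approximation property: a function from an ordinal to $2$ lies in the ground model if its restrictions to all countable ground model sets do.

Suppose $\U$ is an ultrafilter on a set $I$ and $b_i\in\B_\nu$ for $\U$-almost all $i$. Then $c\mapsto\lim_{\U}\mu(c\wedge b_i)$ is a measure dominated by $\mu$. We write $\lim_{\U}b_i$ for its density, which is a function with values in $[0,1]$. This is the weak$^*$ limit of the characteristic functions $\mathbf 1_{b_i}$, so linear inequalities pass to the limit. The density is determined by its integrals over clopen sets.

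We include a proof of the following theorem, in the form in which we need it.

\begin{theorem}[Laver \cite{Laver}]\label{laver}
If $\MA_{\omega_1}$ holds, then $\B_\nu$ forces $(\mathrm S)$.
\end{theorem}

\begin{proof}
Let $\lhd$ be a name for a tree order on $\omega_1$ without uncountable branches. For $s\ne t$, let $c(s,t)$ be the Boolean value of ``$s$ and $t$ are comparable''.

\begin{claim}\label{small}
If $F_\alpha$, $\alpha<\omega_1$, are pairwise disjoint finite subsets of $\omega_1$ and $\eps>0$, then there are $\alpha<\beta$ such that $\bigvee\{c(s,t):s\in F_\alpha,\ t\in F_\beta\}$ has measure less than $\eps$.
\end{claim}

\begin{proof}
Suppose not. We may assume that $F_\alpha=\{s^i_\alpha:i<m\}$ for a fixed $m$. Put $\delta=\eps/m^2$ and let $\U$ be a uniform ultrafilter on $\omega_1$. There are $i,j<m$ and an uncountable $I\subseteq\omega_1$ such that, for each $\alpha\in I$, we have $\mu(c(s^i_\alpha,s^j_\beta))\ge\delta$ for $\U$-almost all $\beta$. By the c.c.c., only countably many $t$ satisfy $\|t\lhd s^i_\alpha\|\neq0$. So, for $\alpha\in I$, the function
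\[
\varphi_\alpha=\lim_{\beta\to\U}\|s^i_\alpha\lhd s^j_\beta\|
\]
has integral at least $\delta$.

The predecessors of a node form a chain. Hence, for finite $u\subseteq I$, we have $\sum_{\alpha\in u}\varphi_\alpha\le1$ almost everywhere on the event that $\{s^i_\alpha:\alpha\in u\}$ is an antichain. The events $\{\varphi_\alpha\ge\delta/2\}$ are nonzero, so by the c.c.c.\ some condition forces uncountably many of them into the generic filter. The corresponding nodes $s^i_\alpha$ form an uncountable set with no antichain of size greater than $2/\delta$. By the Dushnik--Miller theorem this set contains an uncountable chain, a contradiction.
\end{proof}

Choose increasing countable subalgebras $B_t$, $t<\omega_1$, with $c(s,t)\in B_t$ for $s<t$. For $k\ge2$, let $\mathbb A_k$ consist of the functions $t\mapsto(n_t,b_t)\in\omega\times B_t$, defined on finite subsets of $\omega_1$, such that $\mu(b_t)>1-1/k$, and $b_s\wedge b_t\wedge c(s,t)=0$ whenever $s\ne t$ and $n_s=n_t$. A stronger condition enlarges the domain, keeps each $n_t$ and may shrink each $b_t$.

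To see that $\mathbb A_k$ is c.c.c., consider conditions $p_\alpha$, $\alpha<\omega_1$. We may assume that their domains form a $\Delta$-system, that they agree on the root, that the remainders $F_\alpha$ are increasing, and that all the sets $b_t$ have measure above $1-1/k+\eps$ for a fixed $\eps>0$. Take $\alpha<\beta$ from Claim \ref{small}. For $t\in F_\beta$, remove $\bigvee_{s\in F_\alpha}c(s,t)$ from $b_t$. This turns $p_\alpha\cup p_\beta$ into a common extension.

Any $t$ can be added to a condition, using a new integer and $b_t=1$. So $\MA_{\omega_1}$ gives a filter in $\mathbb A_k$ which mentions every $t$. Let $n^k_t$ be the integer it assigns to $t$ and $b^k_t$ the meet of the sets it assigns to $t$. Then $\mu(b^k_t)\ge1-1/k$. In the extension by $\B_\nu$, send $t$ to $(k,n^k_t)$, where $k$ is least with $b^k_t$ in the generic filter. The fibres of this map are antichains.
\end{proof}

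\section{The main theorems}

\begin{definition}[\cite{MV1,MV2}]
A model $N$ of size $\omega_2$ is \emph{strongly $\omega_1$-guessing} if it is the union of an increasing $\in$-chain $\langle M_\xi:\xi<\omega_2\rangle$ of $\omega_1$-guessing models of size $\omega_1$ which is continuous at ordinals of cofinality $\omega_1$. It is \emph{indestructibly strongly $\omega_1$-guessing} if the $M_\xi$ can be chosen indestructible.

The principle $\GM^+(\omega_3,\omega_1)$ says that, for all large regular $\chi$, the strongly $\omega_1$-guessing $N\prec H_\chi$ are stationary in $\mathcal P_{\omega_3}(H_\chi)$. The principle $\SGM^+(\omega_3,\omega_1)$ says the same of the indestructibly strongly $\omega_1$-guessing models.
\end{definition}

We first find the constraints on cardinal arithmetic. They follow quickly from known results, and the value of $2^{\aleph_1}$ is already computed in \cite{LS1}.

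\begin{theorem}\label{arithmetic}
Assume $\GM^+(\omega_3,\omega_1)$ and let $\theta=2^{\aleph_0}$. Then $\theta\ge\aleph_3$, and
\[
(2^{\aleph_1},2^{\aleph_2})=
\begin{cases}
(\theta^+,\theta^+)&\text{if }\cof(\theta)=\omega_1,\\
(\theta,\theta^+)&\text{if }\cof(\theta)=\omega_2,\\
(\theta,\theta)&\text{if }\cof(\theta)>\omega_2.
\end{cases}
\]
\end{theorem}

\begin{proof}
By \cite{MV1}, $\theta\ge\aleph_3$ and there are stationarily many $\omega_1$-guessing models of each of the sizes $\omega_1$ and $\omega_2$. Let $\tau\in\{\omega_1,\omega_2\}$ and let $T$ be a tree of height and size $\tau$. Take an $\omega_1$-guessing $M$ of size $\tau$ with $T\cup\{T\}\subseteq M$. Every cofinal branch of $T$ is approximated in $M$, and hence belongs to $M$. So $T$ has at most $\tau$ cofinal branches.

For $\sigma>\tau$, let $m(\tau,\sigma)$ be the least size of a family in $[\sigma]^\tau$ such that every member of $[\sigma]^\tau$ meets some member of the family in a set of size $\tau$. By \cite[\S3]{LS1}, the bound on branches gives $2^\tau=m(\tau,2^{<\tau})$. By \cite[Theorem A]{LS1}, $\GM(\omega_2,\omega_1)$ implies Shelah's Strong Hypothesis. By Matet \cite{Matet}, that hypothesis implies that $m(\tau,\sigma)$ is $\sigma^+$ if $\cof(\sigma)=\tau$, and is $\sigma$ otherwise. Apply this first with $\tau=\omega_1$ and then with $\tau=\omega_2$.
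\end{proof}

Recall also that $\cof(2^{\aleph_0})>\omega$, and that $\MA_{\omega_1}$ implies $\cof(2^{\aleph_0})>\omega_1$. Our main theorem says that there are no further constraints.

\begin{theorem}[Main Theorem]\label{main}
Assume there are two supercompact cardinals. Then there is a generic extension $W$ with the following property. For every cardinal $\theta\ge\aleph_3$ of $W$ of uncountable cofinality, there is a c.c.c.\ extension of $W$ satisfying
\[
\SGM^+(\omega_3,\omega_1)\ +\ 2^{\aleph_0}=\theta .
\]
If $\cof(\theta)>\omega_1$, this extension can be chosen so that it satisfies $\MA_{\omega_1}$, and so that $\SGM^+(\omega_3,\omega_1)$ survives any further forcing with a measure algebra $\B_\nu$.
\end{theorem}

By Theorem \ref{arithmetic}, the case $\theta=\aleph_3$ is the main theorem of \cite{MV2} with $\MA_{\omega_1}$ added. Since $\SGM^+(\omega_3,\omega_1)$ implies $\SGM(\omega_2,\omega_1)$, the case $\theta=\aleph_{\omega_1}$ answers the question from \cite{LS1}.

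\begin{corollary}
Relative to two supercompact cardinals, $\SGM(\omega_2,\omega_1)$ is consistent with $2^{\aleph_0}=\aleph_{\omega_1}$.
\end{corollary}

In \cite[\S3]{MV2} a partial answer to a question of Abraham is derived from $\SGM^+(\omega_3,\omega_1)$ together with $2^{\aleph_0}<\aleph_{\omega_1}$ and $2^{\aleph_1}<\aleph_{\omega_2}$. Combining this with our two theorems gives the following.

\begin{corollary}
Relative to two supercompact cardinals, the following is consistent with $\MA_{\omega_1}$ and $2^{\aleph_0}=\aleph_{\alpha+1}$, for any $\alpha$ with $2\le\alpha<\omega_1$: every forcing which adds a subset of $\omega_2$ adds a real or collapses a cardinal.
\end{corollary}

\section{An overview of the ground model}

Fix supercompact cardinals $\kappa<\lambda$. Let $\PP$ be the poset $\PP^\kappa_\lambda$ of \cite{MV1}, whose conditions are decorated finite sets of virtual models. It comes with a club $E\subseteq\lambda$ and complete suborders $\PP_\alpha\subseteq H_{|V_\alpha|^+}$, for $\alpha\in E$. Let $G$ be $V$-generic for $\PP$, and put $G_\alpha=G\cap\PP_\alpha$ and $W=V[G]$. We do not need the definition of $\PP$, only the following properties.

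\begin{theorem}[Mohammadpour--Veli\v{c}kovi\'c \cite{MV1}]\label{MV}
\leavevmode
\begin{enumerate}
\item $\PP\subseteq V_\lambda$ is $\lambda$-c.c.\ and preserves $\omega_1$. In $W$ we have $\kappa=\omega_2$ and $\lambda=\omega_3=2^{\aleph_0}$, and $\GM^+(\omega_3,\omega_1)$ holds.
\item If $\alpha\in E$ is inaccessible and above $\kappa$, then $V[G_\alpha]=V[G\cap V_\alpha]$.
\item Suppose $\alpha\in E$, $\alpha<\beta<\lambda$ and $\PP_\alpha\in V_\beta$. In $W$ there is an increasing sequence $\langle K_\xi:\xi<\kappa\rangle$ with union $V_\beta$, continuous at ordinals of cofinality $\omega_1$, such that for every $\xi$:
\begin{enumerate}
\item $K_\xi\in V$, $\PP_\alpha\in K_\xi\prec V_\beta$, $\omega_1\subseteq K_\xi$, and $\overline{K_\xi}=V_{\beta'}$ for some $\beta'<\kappa$;
\item $G_\alpha\cap K_\xi$ is $V$-generic for $\PP_\alpha\cap K_\xi$;
\item $W$ is a strongly proper extension of $V[G_\alpha\cap K_\xi]$.
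\end{enumerate}
\end{enumerate}
\end{theorem}

The sequence in (3) is the one used to verify $\GM^+(\omega_3,\omega_1)$ in the last section of \cite{MV1}. One fixes $\delta\in E$ above $\beta$ of cofinality less than $\kappa$, and takes the traces on $V_\beta$ of those Magidor models in the generic $\delta$-chain which contain the parameters. Clause (c) is the strong properness of the quotient by a Magidor model for a stationary set; see \cite[Lemma 5.7]{MV1} and the discussion preceding it. In \cite{MV1} it serves only to give the approximation property. We use more of its strength.

\begin{definition}
In $W$, let $M\prec V_\gamma^W$ have size $\omega_1$, with $\omega_1\subseteq M$. We call $M$ \emph{rooted} if $W$ is a strongly proper extension of an inner model $W_0$ such that $\overline M=V_{\bar\gamma}^{W_0}$ for some $\bar\gamma$.
\end{definition}

\begin{proposition}\label{chains}
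Let $\gamma>\lambda$ have cofinality at least $\lambda$, and let $z\in V^W_\gamma$. In $W$ there is an increasing $\in$-chain $\langle M_\xi:\xi<\omega_2\rangle$ of rooted elementary submodels of $V_\gamma^W$, continuous at ordinals of cofinality $\omega_1$, with $z\in M_0$ and $\omega_2\subseteq\bigcup_\xi M_\xi$.
\end{proposition}

\begin{proof}
By Magidor's characterization of supercompactness \cite{Mag}, in the form given in \cite[Proposition 3.21]{MV1}, there are $\alpha<\beta<\lambda$ with $\cof(\beta)\ge\alpha$ and an elementary $j:V_\beta\to V_\gamma$ with critical point $\alpha$, such that $j(\alpha)=\lambda$ and the range of $j$ contains $\kappa$, $E$, $\PP$ and a name for $z$. Then $\alpha>\kappa$ is inaccessible, $\alpha\in E$ and $\PP_\alpha\in V_\beta$.

By the $\lambda$-c.c., $j$ lifts to an elementary embedding of $V_\beta[G\cap V_\alpha]=V_\beta[G_\alpha]$ into $V_\gamma[G]=V_\gamma^W$. Let $N$ be its range. Take the $K_\xi$ from Theorem \ref{MV}(3), and let $M_\xi$ be the pointwise image of $K_\xi[G_\alpha]$ under $j$. These models are elementary in $V^W_\gamma$. They form an increasing sequence with union $N$ which is continuous at ordinals of cofinality $\omega_1$.

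Let $W_0=V[G_\alpha\cap K_\xi]$. By (a) and (b), $\overline{M_\xi}$ is the extension of $V_{\beta'}$ by the collapsed image of $G_\alpha\cap K_\xi$, and so it equals $V_{\beta'}^{W_0}$. By (c), $M_\xi$ is rooted.

Finally, $K_\xi[G_\alpha]$ is an element of $V_\beta[G_\alpha]$ of size less than $\alpha$ there, so $M_\xi\in N$. Restricting the sequence to a suitable club of indices makes it an $\in$-chain with $z\in M_0$.
\end{proof}

\section{Guessing models in c.c.c.\ extensions}

\subsection*{A reflection lemma}
Mitchell's proof that strongly proper posets have the approximation property reflects a set together with its complement. The next lemma is a one-sided version of that argument.

\begin{lemma}\label{reflection}
Let $W$ be a strongly proper extension of $W_0$. Suppose that $\R\in W_0$ is a poset which is c.c.c.\ in $W$, that $h$ is $W$-generic for $\R$, and that $W'$ is a c.c.c.\ extension of $W[h]$.
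\begin{enumerate}
\item Every countable set of ordinals in $W'$ is contained in a countable set from $W_0$.
\item Let $\Phi\subseteq B\subseteq Z$, where $Z\in W_0[h]$, $B\in W[h]$ and $\Phi\in W'$. Suppose that, in $W'$, each countable subset of $\Phi$ is contained in a subset of $B$ which belongs to $W_0[h]$. Then there is $A\in W_0[h]$ with $\Phi\subseteq A\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W_0[g]$, where $g\subseteq\SSS$ and $\SSS$ is strongly proper for the stationary set $\mathcal S\subseteq\mathcal P_{\omega_1}(Y)$. Let $\mathcal T$ be the set of $D\in\mathcal S$ for which $g$ contains a strongly $D$-generic condition.

Work in $W_0$, and let $p\in\SSS$ and a name $\tau$ be given. There is a countable $M\prec H_\chi$ containing $p,\tau,\SSS,Y$ with $M\cap Y\in\mathcal S$, and there is a strongly $(M\cap Y)$-generic $q\le p$. Such a $q$ is $(M,\SSS)$-generic. Letting $\tau$ name a countable set of ordinals, we see that (1) holds for sets in $W$. Letting $\tau$ name a function $Y^{<\omega}\to Y$, we see that $\mathcal T$ is stationary in $W$. Both facts persist to the c.c.c.\ extension $W'$ of $W$.

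For (2), note that $g$ is $W_0[h]$-generic and $W[h]=W_0[h][g]$. From now on we force with $\SSS$ over $W_0[h]$. Let $\dot B$ be a name for $B$, and put
\[
A_r=\{z\in Z:r\Vdash z\in\dot B\}.
\]
Then $A_r\in W_0[h]$, and $A_r\subseteq B$ for $r\in g$. Suppose that $\Phi\not\subseteq A_r$ for every $r\in g$. In $W'$, choose for each $r\in g$ an element $z_r\in\Phi$ and a condition $r^*\le r$ forcing $z_r\notin\dot B$.

Take $D\in\mathcal T$ such that $r^*\in D$ for all $r\in g\cap D$. By hypothesis there is $t\in W_0[h]$ with $\{z_r:r\in g\cap D\}\subseteq t\subseteq B$. Pick a strongly $D$-generic $p\in g$ which forces $t\subseteq\dot B$. Consider the set of $r\in\SSS\cap D$ all of whose extensions in $D$ are compatible with $p$. It belongs to $W_0$ and is predense below $p$, so it has an element $r\in g$. Then $r^*$ is compatible with $p$. But $p$ forces $z_r\in\dot B$ and $r^*$ forces the opposite.
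\end{proof}

\subsection*{Robust models}
We isolate the property of rooted models which survives c.c.c.\ forcing.

\begin{definition}
Let $M\prec V_\gamma$ have size $\omega_1$, with $\omega_1\subseteq M$, and let $U=\overline M$. We call $M$ \emph{robust} if the following hold.
\begin{enumerate}
\item[(R1)] Every countable subset of an ordinal of $U$ is contained in a countable member of $U$.
\item[(R2)] Let $(Z,R)\in U$ be a graph and let $\Phi\subseteq\Psi\subseteq Z$. Suppose that no two elements of $\Psi$ are adjacent, and that each countable subset of $\Phi$ is contained in a subset of $\Psi$ which belongs to $U$. Then there is $A\in U$, with $\Phi\subseteq A\subseteq Z$, which contains no uncountable clique.
\end{enumerate}
\end{definition}

In (R2) the sets $\Phi$ and $\Psi$ need not be in $U$, and the conclusion refers to all cliques in the universe.

\begin{proposition}\label{robust}
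In $W$, let $M\prec V_\gamma^W$ be rooted. Let $\Q\in M$ be a c.c.c.\ poset such that $\Q\cap M$ is a complete suborder of $\Q$. If $H$ is $W$-generic for $\Q$, then $M[H]$ is robust in $W[H]$.
\end{proposition}

\begin{proof}
Let $W_0$ and $\bar\gamma$ witness that $M$ is rooted, and let $\pi$ be the collapsing map of $M$. The poset $\R=\pi(\Q)$ belongs to $W_0$ and is isomorphic to $\Q\cap M$. Hence $\R$ is c.c.c.\ in $W$, the filter $h=\pi[H\cap M]$ is $W$-generic, and $W[H]=W[h][H']$, where $H'$ is generic for a poset $\Q'$ which is c.c.c.\ in $W[h]$. The collapse of $M[H]$ is
\[
U=\overline M[h]=V_{\bar\gamma}^{W_0[h]}.
\]
So (R1) follows from Lemma \ref{reflection}(1).

Let $Z,R,\Phi,\Psi$ be as in (R2). In $W[h]$, fix a $\Q'$-name $\dot\Psi$ for $\Psi$ and a condition $q_0\in H'$ forcing that no two elements of $\dot\Psi$ are adjacent. Let
\[
B=\{z\in Z:\text{some }q\le q_0\text{ forces }z\in\dot\Psi\}.
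\]
Then $\Psi\subseteq B$. Conditions witnessing that adjacent vertices are in $B$ are incompatible. So in $W[h]$ the set $B$ contains no uncountable clique.

Lemma \ref{reflection}(2) gives $A\in W_0[h]$ with $\Phi\subseteq A\subseteq B$. Then $A\in U$. Since $U\subseteq W[h]$ and $\omega_1^U=\omega_1$, the model $U$ satisfies that $A$ contains no uncountable clique.

Let $j:U\to V_\gamma^{W[H]}$ be the inverse of the collapse. By elementarity, $j(A)$ contains no uncountable $j(R)$-clique in $W[H]$. The pointwise image under $j$ of an uncountable clique in $A$ would be one. Hence $A$ contains no uncountable clique in $W[H]$.
\end{proof}

\subsection*{Adding random reals}
The case $\nu=0$ of the next proposition says that robust models are $\omega_1$-guessing.

\begin{proposition}\label{random}
Let $M\prec V_\gamma$ be robust, let $\nu\in M$ be an ordinal, and let $\rho$ be $V$-generic for $\B_\nu$. Then $M[\rho]$ is $\omega_1$-guessing in $V[\rho]$.
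\end{proposition}

\begin{proof}
Let $j:U\to V_\gamma$ be the inverse of the collapse of $M$, and let $j(\bar\nu)=\nu$. Put $\bar\rho=\rho\circ(j\rest\bar\nu)$ and $\B=\B_{\bar\nu}$. Then $\bar\rho$ is $V$-generic for $\B$, and the collapse of $M[\rho]$ is $U[\bar\rho]$. Through Baire codes we regard $\B^U$ as a subalgebra of $\B$. It contains the clopen sets, and $U$ computes measures and countable joins correctly.

Let $X\in U$ be an ordinal and suppose that $f:X\to2$ in $V[\rho]$ is approximated in $U[\bar\rho]$. We must show that $f\in U[\bar\rho]$. By (R1) and the c.c.c., the restriction of $f$ to any countable set of $V[\bar\rho]$ lies in $V[\bar\rho]$. As $V[\rho]$ is an extension of $V[\bar\rho]$ by a measure algebra, the approximation property gives $f\in V[\bar\rho]$.

Work in $V$ and let $\dot f$ be a $\B$-name for $f$. By making it the zero function off a suitable condition, we may assume that $\dot f$ is outright forced to be approximated in $U[\bar\rho]$. Define $F:X\to\B$ by $F(a)=\|\dot f(a)=1\|$. For partial functions $s,t$ from $X$ to $\B$, put
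\[
d(s,t)=\mu\Big(\bigvee\{s(a)\mathbin\triangle t(a):a\in\dom(s)\cap\dom(t)\}\Big).
\]
Note that $d(s,t)\le d(s,u)+d(u,t)$ whenever $\dom(s)\cap\dom(t)\subseteq\dom(u)$.

Fix a rational $\eps>0$. We shall find $F^*:X\to\B^U$ in $U$ with $d(F,F^*)\le18\eps$. This shows that $\dot f\in U[\bar\rho]$ has Boolean value of measure at least $1-18\eps$. Since $\eps$ is arbitrary, it finishes the proof.

Let $Z\in U$ be the set of all functions in $U$ from a countable subset of $X$ to $\B^U$. Put
\[
\Phi=\{s\in Z:d(s,F)<\eps\},\qquad\Psi=\{s\in Z:d(s,F)<3\eps\}.
\]

\begin{claim}\label{cofinal}
Every countable $x\subseteq X$ in $U$ is the domain of some member of $\Phi$.
\end{claim}

\begin{proof}
It is forced that $\dot f\rest x\in U[\bar\rho]$. So there are a countable partition of unity $\langle b_k\rangle_k$ in $\B$ and $s_k\in Z$ with domain $x$ such that $b_k\wedge F(a)=b_k\wedge s_k(a)$ for all $a\in x$. Choose $n$ and pairwise disjoint clopen sets $c_k$, $k<n$, such that $b=\bigvee_{k<n}(b_k\wedge c_k)$ has measure greater than $1-\eps$. Put $s(a)=\bigvee_{k<n}(c_k\wedge s_k(a))$ for $a\in x$. Then $s\in Z$, since it is defined from finitely many members of $U$. Each $s(a)\mathbin\triangle F(a)$ is disjoint from $b$, so $s\in\Phi$.
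\end{proof}

Call $s,t\in Z$ adjacent if $d(s,t)>6\eps$. This graph belongs to $U$, and no two members of $\Psi$ are adjacent. Given a countable $\Phi_0\subseteq\Phi$, use (R1) and Claim \ref{cofinal} to find $s\in\Phi$ whose domain contains the domains of all members of $\Phi_0$. The set
\[
\{t\in Z:\dom(t)\subseteq\dom(s)\text{ and }d(t,s)<2\eps\}
\]
belongs to $U$, contains $\Phi_0$ and is contained in $\Psi$. Thus (R2) gives $A\in U$, with $\Phi\subseteq A\subseteq Z$, which contains no uncountable clique. For $s\in\Phi$, let
\[
T_s=\{t\in A:\dom(t)\supseteq\dom(s)\text{ and }d(t,s)<2\eps\}.
\]
Each $T_s$ belongs to $U$.

\begin{claim}\label{stabilize}
There is $s\in\Phi$ such that $d(t,F)\le9\eps$ for all $t\in T_s$.
\end{claim}

\begin{proof}
Suppose not. By recursion on $\xi<\omega_1$, choose $s_\xi\in\Phi$ whose domain contains $\bigcup_{\eta<\xi}\dom(t_\eta)$, and then $t_\xi\in T_{s_\xi}$ with $d(t_\xi,F)>9\eps$. For $\eta<\xi$ we have $\dom(t_\eta)\subseteq\dom(s_\xi)\subseteq\dom(t_\xi)$, and therefore
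\[
9\eps<d(t_\eta,F)\le d(t_\eta,t_\xi)+d(t_\xi,s_\xi)+d(s_\xi,F)<d(t_\eta,t_\xi)+3\eps .
\]
So the $t_\xi$ form an uncountable clique in $A$, a contradiction.
\end{proof}

Fix such an $s$ and let $T=T_s$. Every member of $\Phi$ whose domain contains $\dom(s)$ lies in $T$. So, by Claim \ref{cofinal}, the sets $\{t\in T:a\in\dom(t)\}$, for $a\in X$, have the finite intersection property. Working in $U$, take an ultrafilter $\U$ on $T$ containing all of them, and define
\[
\varphi_a=\lim_{t\to\U}t(a),\qquad F^*(a)=\{\varphi_a>1/2\}.
\]
Then $F^*\in U$.

In $V$, extend $\U$ to an ultrafilter $\U'$ on $T$. The function $\varphi_a$ is also the $\U'$-limit of the $t(a)$ as computed in $V$, because the two limits have the same integrals over clopen sets. Put
\[
e_t=\bigvee_{a\in\dom(t)}t(a)\mathbin\triangle F(a),\qquad\psi=\lim_{t\to\U'}e_t .
\]
By Claim \ref{stabilize}, $\int\psi\,d\mu\le9\eps$.

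Fix $a\in X$. For $\U'$-almost all $t$ we have $|\mathbf 1_{F(a)}-\mathbf 1_{t(a)}|\le\mathbf 1_{e_t}$. Passing to the limit gives $|\mathbf 1_{F(a)}-\varphi_a|\le\psi$ almost everywhere. Hence
\[
F(a)\mathbin\triangle F^*(a)\le\{\psi\ge1/2\}.
\]
The right side does not depend on $a$ and has measure at most $18\eps$. Thus $d(F,F^*)\le18\eps$, as required.
\end{proof}

\subsection*{The iteration}
By a \emph{narrow iteration} we mean a finite support iteration of c.c.c.\ posets with underlying set $\omega_1$, presented as follows. The conditions of $\Q_\eta$ are the finite partial functions from $\eta$ to $\omega_1$. For each $\beta<\eta$ we are given a $\Q_\beta$-name $\dot\le_\beta$ for a c.c.c.\ partial order on $\omega_1$. We put $r\le q$ if $\dom(r)\supseteq\dom(q)$ and
\[
r\rest\beta\Vdash r(\beta)\mathrel{\dot\le_\beta}q(\beta)\quad\text{for all }\beta\in\dom(q).
\]
This poset is dense in the usual finite support iteration, so it is c.c.c.

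\begin{lemma}\label{narrow}
Let $\Q$ be a narrow iteration. If $\Q\in M\prec V_\gamma$ and $\omega_1\subseteq M$, then $\Q\cap M$ is a complete suborder of $\Q$.
\end{lemma}

\begin{proof}
By elementarity, conditions in $M$ which are compatible in $\Q$ are compatible in $\Q\cap M$. Let $q\in\Q$. Then $q\rest M\in M$. Suppose $r\in\Q\cap M$ extends $q\rest M$, and let $u=r\cup q\rest(\dom(q)\setminus M)$. Since $r\subseteq u$, we have $u\le r$, and $u\rest\beta\le r\rest\beta$ for all $\beta$. For $\beta\in\dom(q)\cap M$, the condition $r\rest\beta$ forces $u(\beta)\mathrel{\dot\le_\beta}q(\beta)$. At the other points of $\dom(q)$, the functions $u$ and $q$ agree. So $u\le q$, and $r$ is compatible with $q$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $W$ be the model of Section 4.

\begin{lemma}\label{preservation}
Let $H$ be $W$-generic for a narrow iteration $\Q$, and let $\rho$ be $W[H]$-generic for $\B_\nu$. Then $\GM^+(\omega_3,\omega_1)$ holds in $W[H][\rho]$. If $W[H]$ satisfies $\MA_{\omega_1}$, then $\SGM^+(\omega_3,\omega_1)$ holds in $W[H][\rho]$.
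\end{lemma}

\begin{proof}
In $W[H][\rho]$, let $\chi\ge\omega_3$ be regular and let $F:H_\chi^{<\omega}\to H_\chi$. Apply Proposition \ref{chains} with $\gamma$ large, and with $z$ coding $\Q$, $\nu$, $\chi$ and a name for $F$. We get a chain $\langle M_\xi:\xi<\omega_2\rangle$ of rooted models.

By Lemma \ref{narrow} and Proposition \ref{robust}, each $M_\xi[H]$ is robust in $W[H]$. By Proposition \ref{random}, applied in $W[H]$, each $M_\xi[H][\rho]$ is $\omega_1$-guessing in $W[H][\rho]$. Hence the models
\[
M_\xi[H][\rho]\cap H_\chi\qquad(\xi<\omega_2)
\]
are $\omega_1$-guessing. Since cofinalities are preserved, they form an increasing $\in$-chain which is continuous at ordinals of cofinality $\omega_1$. Their union is an elementary submodel of $H_\chi$ which has size $\omega_2$, contains $\omega_2$ and is closed under $F$. This proves $\GM^+(\omega_3,\omega_1)$.

If $W[H]$ satisfies $\MA_{\omega_1}$, then $(\mathrm S)$ holds in $W[H][\rho]$ by Theorem \ref{laver}. By Proposition \ref{sealing}, all the models in the chain are then indestructible.
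\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In $W$ we have $2^{\aleph_0}=2^{\aleph_1}=\aleph_3$, by Theorems \ref{MV} and \ref{arithmetic}, and the Singular Cardinal Hypothesis holds by \cite{Kr}. So for $\theta\ge\aleph_3$ we have $\theta^{\aleph_0}=\theta$ if $\cof(\theta)>\omega$, and $\theta^{\aleph_1}=\theta$ if $\cof(\theta)>\omega_1$.

Suppose first that $\cof(\theta)>\omega_1$. We build a narrow iteration $\Q$ of length $\theta\cdot\omega_2$. At each stage there are at most $\theta^{\aleph_1}=\theta$ nice names for relations on $\omega_1$. In the $\zeta$-th block of length $\theta$ we run through all such $\Q_{\theta\cdot\zeta}$-names. We force with the named relation if it is a c.c.c.\ partial order at that point, and otherwise with a copy of $\mathrm{Fn}(\omega_1,2)$. We also reserve $\theta$ stages for $\mathrm{Fn}(\omega_1,2)$.

Let $H$ be generic. Then $2^{\aleph_0}=\theta$ in $W[H]$. Every c.c.c.\ order on $\omega_1$ in $W[H]$, together with any $\omega_1$ of its dense sets, appears before the beginning of some block, and it is forced with in that block. Since $\MA_{\omega_1}$ reduces to posets of size $\omega_1$, it holds in $W[H]$. By Lemma \ref{preservation}, $\SGM^+(\omega_3,\omega_1)$ holds in $W[H]$ (take $\nu=0$) and in all its extensions by measure algebras $\B_\nu$.

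Suppose now that $\cof(\theta)=\omega_1$. Let $W[H]$ be the model just constructed for the value $\aleph_3$. In it we still have $\theta^{\aleph_0}=\theta$. Force over it with $\B_\theta$. The result is a c.c.c.\ extension of $W$ in which $2^{\aleph_0}=\theta$ and, by the previous paragraph, $\SGM^+(\omega_3,\omega_1)$ holds.
\end{proof}

\begin{remark}\label{open}
Two natural strengthenings are not settled here. The first is the consistency of $\SGM^+(\omega_3,\omega_1)$ with full Martin's Axiom. This would include $\MA_{\omega_2}$, and for a c.c.c.\ poset $\Q$ of size $\omega_2$ the set $\Q\cap M$ need not be a complete suborder, so Proposition \ref{robust} does not apply. The second is the simultaneous consistency of the analogous principles at all the cardinals $\omega_n$, $n\ge3$. Sections 5 and 6 use nothing about $W$ beyond its cardinal arithmetic and its chains of rooted models, but we do not know how to produce such chains at higher cardinals.
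\end{remark}

\end{document}
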